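\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\bI{{\mathbf I}}
\def\bH{{\mathbf H}}
\def\bT{{\mathbf T}}
\def\bG{{\mathbf G}}
\def\bJ{{\mathbf J}}
\def\bx{{\mathbf x}}
\def\by{{\mathbf y}}
\def\bn{{\mathbf n}}
\def\prob{{\mathbb P}}
\def\expect{{\mathbb E}}
\def\tr{\operatorname{tr}}
\def\Pout{P_{\text{out}}}
\def\Perr{P_{\text{err}}}

\title{Diversity of Regularized Zero-Forcing Precoding:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The high-SNR behavior of regularized zero-forcing (RZF) precoding
changes abruptly with the spectral efficiency. A theorem of Mehana and
Nosratinia states that, with $M$ transmit antennas, $N$ receive antennas
and a fixed regularization parameter, the outage diversity is $MN$ at
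rates below $N\log\frac{N}{N-1}$ and zero at rates above it. This paper
gives a short, self-contained proof. Below the threshold, the
Cauchy--Schwarz inequality shows that outage requires every channel
coefficient to be in a deep fade. Above it, all channels near the
all-ones matrix are in outage at every SNR. No distribution of
eigenvalues or eigenvectors is needed. The proof determines the outage
probability up to constant factors, and it also covers matched filter
precoding and positive multiplexing gains.
\end{abstract}

\section{Introduction}

A transmitter that knows the MIMO channel can use a linear precoder to
reduce the interference between data streams before they reach the
receiver~\cite{Joham}. The regularized zero-forcing (RZF)
precoder~\cite{Peel} inverts the channel only approximately, and the
matched filter (MF) precoder does not invert it at all. When the
regularization parameter is fixed, both leave interference that grows
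with the transmit power.

The diversity of a linear transceiver at a fixed rate can depend on that
rate, an effect which the diversity-multiplexing tradeoff
(DMT)~\cite{Zheng} does not capture. Hedayat and
Nosratinia~\cite{Hedayat} and Kumar et al.~\cite{Kumar} studied this
effect for the MMSE receiver, whose fixed-rate diversity was then derived
in~\cite{MMSE,Dupuy}. For RZF precoding, Mehana and
Nosratinia~\cite[Theorem~1]{MN} found that the outage diversity falls from
$MN$ to zero at the rate
\begin{equation}
R_{th}=N\log\frac{N}{N-1}.\label{eq:Rth}
\end{equation}
Their argument, the only earlier one known to us, expands the SINR of each
stream in the eigenvectors of the channel and passes to the exponential
orders of the eigenvalues. It then applies a result derived from the joint
Wishart eigenvalue density.

This paper proves the same theorem by bounding the streams together rather
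than one at a time. The precoded channel is positive semidefinite, so the
sum of $\gamma_k/(1+\gamma_k)$ over the stream SINRs $\gamma_k$ is bounded
below in terms of its trace alone. That inequality produces the threshold,
and its equality case produces the error floor. The only distribution to
be evaluated is that of a sum of $MN$ exponential variables.

Several ingredients come from earlier work. The theorem and its
extensions to MF precoding and the DMT are due to~\cite{MN}. Bounding the
sum rate through the average of $1/(1+\gamma_k)$ is the Jensen step used
for MMSE receivers in~\cite{Kumar,MMSE}. The quantity $\gamma/(1+\gamma)$
is the effective bandwidth of CDMA
analysis~\cite{TseHanly,Viswanath}. Eigenvectors with entries of nearly
equal modulus appear in the outage lower bound of~\cite{MMSE}. The
contribution here is the reduction of the theorem to
Lemma~\ref{lem:trace} and its equality case.

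Section~\ref{sec:model} sets up the model, and Section~\ref{sec:div}
proves the theorem. Section~\ref{sec:dmt} treats positive multiplexing
gains. The Appendix, which the proof of the theorem does not use, passes
from outage to codeword error probability.

\section{System Model}
\label{sec:model}

We use the model and normalization of~\cite{MN}. The quasi-static channel
$\bH\in\mathbb{C}^{N\times M}$, $M\geqslant N$, has i.i.d.\
$\mathcal{CN}(0,1)$ entries, and the null event $\bH=\mathbf 0$ is ignored.
The received vector is
\begin{equation}
\by=\bG\bx+\bn,\qquad \bG\triangleq\bH\bT,\label{eq:channel}
\end{equation}
where $\expect[\bx\bx^H]=\frac{\rho}{N}\bI$, the noise $\bn$ is
$\mathcal{CN}(\mathbf 0,\bI)$, and the precoder
$\bT\in\mathbb{C}^{M\times N}$ is scaled so that $\|\bT\|=1$. Matrix norms
are Frobenius norms, and logarithms are to base two.

Interference is treated as noise, so stream $k$ has SINR
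\begin{equation}
\gamma_k=\frac{|G_{kk}|^2}{\sum_{i\neq k}|G_{ki}|^2+N/\rho}.
\label{eq:sinr}
\end{equation}
Under joint spatial encoding at a rate $R>0$, the outage probability and
the outage diversity are
\begin{equation}
\Pout(R)=\prob\bigg(\sum_{k=1}^N\log(1+\gamma_k)\leqslant R\bigg),
\qquad
d_{out}=-\lim_{\rho\to\infty}\frac{\log\Pout(R)}{\log\rho}.
\label{eq:outage}
\end{equation}
For $N=1$ we read~\eqref{eq:Rth} as $R_{th}=\infty$.

The channel energy $z\triangleq\|\bH\|^2$ is a sum of $MN$ independent
exponential variables of mean one. Hence, for each fixed $a>0$,
\begin{equation}
\prob\Big(z\leqslant\frac{a}{\rho}\Big)
=\int_0^{a/\rho}\frac{u^{MN-1}e^{-u}}{(MN-1)!}\,du
\;\sim\;\frac{a^{MN}}{(MN)!}\,\rho^{-MN}\qquad(\rho\to\infty).
\label{eq:fade}
\end{equation}

\section{Precoding Diversity}
\label{sec:div}

\subsection{Regularized Zero-Forcing Precoding}
\label{sec:rzf}

Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $\bH\bH^H$; their
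sum is $z$. For a constant $c>0$ that does not depend on $\rho$, the RZF
precoder is
\begin{equation}
\bT=\beta\,\bH^H(\bH\bH^H+c\,\bI)^{-1},\qquad
\beta^{-2}=\sum_{j=1}^N\frac{\lambda_j}{(\lambda_j+c)^2}.
\label{eq:rzf}
\end{equation}
The precoded channel $\bG=\beta\,\bH\bH^H(\bH\bH^H+c\,\bI)^{-1}$ is
Hermitian and positive semidefinite. Its trace is $g=\beta t$, where
$t=\sum_j\lambda_j/(\lambda_j+c)$. Since $\beta^{-2}\leqslant t/c$ and
$\lambda_j\leqslant z$,
\begin{equation}
g^2\;\geqslant\;ct\;\geqslant\;\frac{cz}{z+c}\;\geqslant\;\frac12\min(z,c).
\label{eq:gz}
\end{equation}

\subsubsection{Outage Lower Bounds}

Put $\theta=2^{R/N}-1$, so that outage occurs whenever
$\gamma_k\leqslant\theta$ for all $k$. Because
$|G_{kk}|^2\leqslant\|\bH\|^2\|\bT\|^2=z$, we have
$\gamma_k\leqslant\rho z/N$. At every rate, therefore,
\begin{equation}
\Pout(R)\geqslant\prob\big(z\leqslant N\theta/\rho\big).
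\label{eq:lower}
\end{equation}

Now let $R>R_{th}$, which is the same as $(N-1)\theta>1$, and consider
\begin{equation}
\mathcal U_\theta=\bigg\{\bH\neq\mathbf 0:\;
|G_{kk}|^2<\theta\sum_{i\neq k}|G_{ki}|^2\ \text{ for all }k\bigg\}.
\label{eq:U}
\end{equation}
This set does not depend on $\rho$, and by~\eqref{eq:sinr} each of its
members is in outage. It is open, since $\bG$ is continuous in
$\bH\neq\mathbf 0$. It also contains the all-ones channel. Indeed, for that
channel $\bH\bH^H=M\bJ$, where $\bJ$ is the $N\times N$ all-ones matrix, so
$\bG=\frac{\beta M}{MN+c}\bJ$ and the inequalities in~\eqref{eq:U} read
$1<(N-1)\theta$. The density of $\bH$ is positive everywhere, so
\begin{equation}
\Pout(R)\geqslant\prob(\bH\in\mathcal U_\theta)>0\qquad\text{for all }\rho.
\label{eq:floor}
\end{equation}

\subsubsection{Outage Upper Bound}

The upper bound rests on one deterministic inequality.

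\begin{lemma}
\label{lem:trace}
If $\bG$ is Hermitian and positive semidefinite with trace $g$, then the
SINRs~\eqref{eq:sinr} satisfy
\begin{equation}
\sum_{k=1}^N\frac{\gamma_k}{1+\gamma_k}\geqslant\frac{g^2}{g^2+N^2/\rho}.
\label{eq:trace}
\end{equation}
\end{lemma}

\begin{IEEEproof}
The Cauchy--Schwarz inequality, in the form
$\sum_k a_k^2/b_k\geqslant(\sum_k a_k)^2/\sum_k b_k$ for $b_k>0$, gives
\[
\sum_{k=1}^N\frac{\gamma_k}{1+\gamma_k}
=\sum_{k=1}^N\frac{G_{kk}^2}{\sum_{i=1}^N|G_{ki}|^2+N/\rho}
\geqslant\frac{g^2}{\|\bG\|^2+N^2/\rho}.
\]
The eigenvalues of $\bG$ are nonnegative, so
$\|\bG\|^2=\tr(\bG^2)\leqslant g^2$.
\end{IEEEproof}

Let $R<R_{th}$, which is the same as $\tau\triangleq N(1-2^{-R/N})<1$. For
a channel in outage, the geometric mean of the numbers $1/(1+\gamma_k)$ is
at least $2^{-R/N}$, and hence so is their arithmetic mean. Together with
Lemma~\ref{lem:trace}, this yields
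\[
\frac{g^2}{g^2+N^2/\rho}\leqslant N-\sum_{k=1}^N\frac{1}{1+\gamma_k}
\leqslant\tau .
\]
Thus $g^2\leqslant K/\rho$, where $K=N^2\tau/(1-\tau)$, and~\eqref{eq:gz}
gives $\min(z,c)\leqslant 2K/\rho$. Once $\rho>2K/c$, the minimum must be
$z$. Consequently
\begin{equation}
\Pout(R)\leqslant\prob\big(z\leqslant 2K/\rho\big)\qquad\text{for }\rho>2K/c.
\label{eq:upper}
\end{equation}

By~\eqref{eq:fade}, the bounds~\eqref{eq:lower} and~\eqref{eq:upper} are
both of order $\rho^{-MN}$. With~\eqref{eq:floor}, this completes the proof
of~\cite[Theorem~1]{MN}, in the following form.

\begin{theorem}
\label{th:main}
Consider joint spatial encoding with the RZF precoder~\eqref{eq:rzf}, for
any $M\geqslant N\geqslant1$ and any fixed $c>0$.
\begin{itemize}
\item If $0<R<R_{th}$, then $\rho^{MN}\Pout(R)$ lies between two positive
constants for all large $\rho$. In particular, $d_{out}=MN$.
\item If $R>R_{th}$, then $\Pout(R)$ is bounded below by a positive
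constant for all $\rho$. In particular, $d_{out}=0$.
\end{itemize}
\end{theorem}

\begin{remark}
Equality holds in~\eqref{eq:trace} when $\bG$ is a multiple of $\bJ$. Each
stream then meets $N-1$ interferers of its own strength, and its SINR tends
to $1/(N-1)$. The threshold $R_{th}=N\log(1+\frac1{N-1})$ is the limiting
sum rate of this worst channel.
\end{remark}

\begin{remark}
The derivation in~\cite{MN} expresses the interference through the weights
$w_{ki}=|\sum_l u_{kl}u_{il}^*|^2$, where $[u_{kl}]$ is the unitary
eigenvector matrix of $\bH\bH^H$. These weights vanish for $i\neq k$, so
that step cannot be taken literally. The proof above has no such step, and
it confirms the stated threshold.
\end{remark}

\subsection{Matched Filter Precoding}

The MF precoder is $\bT=\bH^H/\sqrt z$. Here $\bG=\bH\bH^H/\sqrt z$ is
positive semidefinite, continuous in $\bH\neq\mathbf 0$, and a positive
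multiple of $\bJ$ at the all-ones channel. Moreover $g^2=z$, so
$g^2\geqslant\frac12\min(z,c)$ for any $c>0$. Apart from $\|\bT\|=1$,
Section~\ref{sec:rzf} used nothing else about the precoder. Hence
Theorem~\ref{th:main} holds for MF precoding with the same proof.

\section{Diversity-Multiplexing Tradeoff in Precoding}
\label{sec:dmt}

Let $N\geqslant2$ and $R=r\log\rho$ with $r>0$. For large $\rho$ we have
$\Pout(R)\geqslant\Pout(R_{th}+1)$, and the right side is bounded away from
zero by~\eqref{eq:floor}. Both precoders therefore have outage diversity
zero at every positive multiplexing gain.

\section{Conclusion}

The rate threshold of RZF and MF precoding follows from the positive
semidefiniteness of the precoded channel. Below $N\log\frac{N}{N-1}$,
interference alone cannot cause outage. The whole channel must fade, which
has probability of order $\rho^{-MN}$. Above this rate, interference alone
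causes outage on an open set of channels, which creates the error floor.

\appendix[Error Probability Analysis]

In~\cite{MN} the precoded system is described by the parallel channels
\begin{equation}
y_k=\sqrt{\gamma_k}\,x_k+n_k,\qquad k=1,\dots,N,\label{eq:parallel}
\end{equation}
and diversity is optimized over sequences of codebooks indexed by $\rho$.
We take the noises in~\eqref{eq:parallel} to be independent
$\mathcal{CN}(0,1)$ and the gains to be known to the decoder. A code of
length $l$ consists of $\lceil2^{lR}\rceil$ equiprobable codewords, chosen
without knowledge of $\bH$, each with energy at most $l$ on every stream.
Let $\Perr(R)$ be the infimum of the average error probability over codes
of all lengths. We show that, for $0<R'<R$,
\begin{equation}
\frac{\Pout(R')}{m^2R}\leqslant\Perr(R)\leqslant\Pout(R),\qquad
m=\Big\lceil\frac{2}{R-R'}\Big\rceil.\label{eq:err}
\end{equation}
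Choosing $R'$ on the same side of $R_{th}$ as $R$ then shows that both
parts of Theorem~\ref{th:main} hold with $\Perr$ in place of $\Pout$. The
argument is the standard one by Fano's inequality and random
coding~\cite{Zheng,Cover}.

For the lower bound, fix a code and a channel that is in outage at rate
$R'$, and let $\varepsilon$ be the conditional error probability. Send $m$
independent messages over this channel. The probability of at least one
error is at most $m\varepsilon$, and the mutual information is at most
$mlR'$. Fano's inequality gives
\[
m\varepsilon\geqslant1-\frac{mlR'+1}{mlR}\geqslant\frac{R-R'-1/m}{R}
\geqslant\frac1{mR}.
\]
Averaging over $\bH$ gives the left side of~\eqref{eq:err}.

For the upper bound, fix $\rho$ and $p\in(0,1)$, and draw the codeword
entries i.i.d.\ $\mathcal{CN}(0,p)$. The Gaussian coding
theorem~\cite[Ch.~9]{Cover} states that, for fixed gains with
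$\sum_k\log(1+p\gamma_k)>R$, the maximum likelihood error probability
averaged over this ensemble tends to zero as $l\to\infty$. Replace each
codeword that violates the energy constraint by zero, keeping the decoder
unchanged. By the law of large numbers, this adds $o(1)$ to the average
error. Dominated convergence now gives
$\Perr(R)\leqslant\prob(\sum_k\log(1+p\gamma_k)\leqslant R)$, and letting
$p\uparrow1$ gives the right side of~\eqref{eq:err}.

\begin{remark}
The appendix of~\cite{MN} places no condition on the code length, but
on~\eqref{eq:parallel} the length must be allowed to grow with $\rho$ when
$N\geqslant2$. For $\bH\in\mathcal U_2$, any two noiseless received
codewords are within squared distance $8Nl$. Codes of bounded length
therefore have an error floor at every rate.
\end{remark}

\begin{remark}
On the original channel~\eqref{eq:channel}, length $N$ is enough for full
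diversity. Send one $\lceil2^{NR}\rceil$-ary PSK symbol $x$ of energy
$\rho/N$ on stream $k$ alone in slot $k$, for $k=1,\dots,N$. The $N$
corresponding outputs add up to $gx$ plus $\mathcal{CN}(0,N)$ noise. The
union bound on the conditional error probability is
$\lceil2^{NR}\rceil e^{-b\rho g^2}$ for some $b=b(N,R)>0$, and
by~\eqref{eq:gz},
\[
\expect\big[e^{-b\rho g^2}\big]\leqslant(1+b\rho/2)^{-MN}+e^{-b\rho c/2}
=O(\rho^{-MN}).
\]
This holds at every fixed rate. The error floor is thus a consequence of
sending $N$ simultaneous streams and treating their interference as noise,
as~\eqref{eq:outage} and~\eqref{eq:parallel} do.
\end{remark}

\end{document}
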